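\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\GH}{\mathcal{G}_H}
\newcommand{\C}{\mathcal{C}}

\title{Vertex Deletion on $H$-Induced-Minor-Free Graphs:\\ A Short Proof by Random Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $H$, an integer $t$, and a monadic second-order sentence $\phi$. Given an $H$-induced-minor-free graph, we want to delete as few vertices as possible so that the rest has treewidth at most $t$ and satisfies $\phi$. Lokshtanov, Panolan, Saurabh, Xue, and Zehavi recently solved this problem in time $2^{\widetilde O(k^{2/3})}n^{O(1)}$, where $k$ is the optimum. They also gave a quasipolynomial-time approximation scheme for hereditary $\phi$.

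We give a short proof of both theorems. The original proof shows that a certain torso excludes an induced minor, shows that it has few edges, and then applies the separator theorem for induced-minor-free graphs. We replace these three steps by one estimate of the probability that two random paths touch. We also reduce the branching algorithm to the repetition of one polynomial-time step. No theorem about induced minors is used as a black box.
\end{abstract}

\section{Introduction}

On planar and minor-free graphs, \textsc{Vertex Cover} and \textsc{Feedback Vertex Set} have subexponential parameterized algorithms and approximation schemes. Bidimensionality explains why: in such graphs the treewidth is sublinear in the solution size~\cite{DFHT,FLRS}. Geometric intersection graphs can contain large cliques, so there the treewidth must first be brought down by branching. For \textsc{Feedback Vertex Set} this was done one class at a time, and the case of general string graphs stayed open until this year~\cite{BR,BBGR}.

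\paragraph{String graphs and excluded induced minors.}
An \emph{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges. Let $\GH$ be the class of graphs that do not have $H$ as an induced minor. It contains all $H$-minor-free graphs. When $H$ is the once-subdivided $K_5$, it contains all string graphs~\cite{KL}.

\paragraph{The deletion problem.}
Fix an integer $t\ge0$ and a monadic second-order (MSO) sentence $\phi$.
\begin{center}
\fbox{\parbox{0.9\linewidth}{\textsc{$(t,\phi)$-Deletion.} Given an $n$-vertex graph $G$, find a smallest set $S\subseteq V(G)$ such that $G-S$ has treewidth at most $t$ and satisfies $\phi$.}}
\end{center}
The sentence $\phi$ is \emph{hereditary} if its models are closed under taking induced subgraphs.

\paragraph{Results.}
We reprove the two main theorems of Lokshtanov, Panolan, Saurabh, Xue, and Zehavi~\cite{LPSXZ}. Both algorithms are deterministic and need only the graph as input.

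\begin{theorem}[\cite{LPSXZ}]\label{thm:fpt}
For all fixed $H$, $t$, and $\phi$, \textsc{$(t,\phi)$-Deletion} can be solved on $\GH$ in time $2^{\widetilde O(k^{2/3})}n^{O(1)}$, where $k$ is the size of an optimal solution.
\end{theorem}

\begin{theorem}[\cite{LPSXZ}]\label{thm:qptas}
If moreover $\phi$ is hereditary, then for every fixed $\varepsilon>0$ a $(1+\varepsilon)$-approximate solution can be found on $\GH$ in quasipolynomial time.
\end{theorem}

As in~\cite{LPSXZ}, we branch until the treewidth is small and then use dynamic programming. The main difference is the proof that the treewidth has become small (Lemma~\ref{lem:structure}). Table~\ref{tab:compare} shows what is replaced. The results we quote are older theorems about general graphs, and they are stated in Section~\ref{sec:prelim}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{2.7cm}p{7cm}p{5cm}}
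\hline
Step & In~\cite{LPSXZ} & Here\\
\hline
Treewidth bound & The torso excludes an induced minor; it has few edges, by sampling and the density bound for minor-free graphs; the separator theorem of~\cite{DRSW} applies & One union bound for two random paths\\
Low degeneracy & A second branching algorithm, with vertex potentials & One vertex of a subgraph of large minimum degree\\
Approximation & Marked vertices, a preorder on types, and a charging argument & Recursion on the budget, with the same error at each level\\
\hline
\end{tabular}
\caption{The two proofs compared.}\label{tab:compare}
\end{table}

Our version of the intermediate branching theorem (Theorem~\ref{thm:branch}) has an extra factor $\log k$ in its treewidth bound and treats $t$ as a constant. This changes only the polylogarithmic factors hidden in Theorems~\ref{thm:fpt} and~\ref{thm:qptas}. The running times we obtain are $2^{O(k^{2/3}\log^3k)}n^{O(1)}$ and $2^{O(\varepsilon^{-2}\log^8n)}$.

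\subsection{Related work}

The overall plan comes from~\cite{LPSXZ}. So do the packing of connected sets with many neighbors in a modulator, the contraction argument in Case~1 of Lemma~\ref{lem:step}, the structure at which the branching stops, and the use of separators and types for approximation. The packing procedure is the classical one for bounded treewidth~\cite{RS86}. Closure under lowest common ancestors and replacement by small representatives are standard tools~\cite{BFLPST}. They are applied to dynamic programming in~\cite{BST} and~\cite{LPSXZ}, and Section~\ref{sec:dp} is a condensed form of that method. Branching toward a sparse graph when the target class is sparse appears in~\cite{NOPRLW,KL}.

Matou\v{s}ek~\cite{Mat} used random paths drawn from a flow to find separators in string graphs. Korhonen and Lokshtanov~\cite{KL} extended the method to $\GH$. Lemma~\ref{lem:touch} is their argument, which we state for connected sets and prove in full. The flaw repaired by Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak~\cite{DRSW} lies in a different step, one that removes a logarithm, and we do not need that step.

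Our contribution is to take the flow in the torso but test for touching in the original graph. Counting along the path, instead of over all edges, then makes both structural lemmas of~\cite{LPSXZ} unnecessary.

\paragraph{Organization.}
Section~\ref{sec:overview} describes the idea and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:branch} proves the branching theorem and Section~\ref{sec:dp} gives the dynamic program. Sections~\ref{sec:fpt} and~\ref{sec:qptas} derive Theorems~\ref{thm:fpt} and~\ref{thm:qptas}.

\section{Technical overview}\label{sec:overview}

Consider \textsc{Feedback Vertex Set} with an unknown solution of size at most $k$, and fix a parameter $d$. In polynomial time we reach one of two outcomes. The first is a list of $O(k)$ sets of size $d$, one of which lies inside the solution. We branch on this list, and that can happen at most $k/d$ times. The second is a feedback vertex set $L$ of size $O(k)$ such that $G[L]$ is $O(d)$-degenerate and each tree of $G-L$ has $O(d)$ neighbors.

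In the second outcome, form the \emph{torso} on $L$ by making the neighborhood of each tree a clique. Its treewidth $w$ is essentially an upper bound for that of $G$. The torso carries a random path that visits each vertex with probability at most $p\approx 1/w$, so the path has at most $O(kp)$ vertices on average. Lift the path to $G$ by adding the trees it passes through. Each step of the path sees $O(d)$ vertices of $L$, so an independent second path touches it with probability $O(kp\cdot d\cdot p)$.

If this probability were small, a constant number of such paths would form an induced minor model of $H$. Hence $kdp^2=\Omega(1)$, which means $w=\widetilde O(\sqrt{kd})$. The choice $d=k^{1/3}$ balances $k/d$ against $\sqrt{kd}$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notions.}
Graphs are finite and simple. Constants may depend on $H$, $t$, and $\phi$, and finite tables that depend only on these are built into the algorithms. We assume $t\ge1$, since the case $t=0$ is obtained by adding ``there is no edge'' to $\phi$. We assume that $H$ has no isolated vertex, since adding a universal vertex to $H$ only enlarges $\GH$.

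For a vertex set $A$, $N_G(A)$ is the set of its neighbors outside $A$. The set is \emph{connected} if it induces a nonempty connected subgraph. Two sets \emph{touch} if they intersect or an edge joins them. A graph is \emph{$\Delta$-degenerate} if every nonempty subgraph has a vertex of degree at most $\Delta$. It then has an orientation with all out-degrees at most $\Delta$, and so at most $\Delta$ times as many edges as vertices.

\paragraph{Treewidth and modulators.}
Tree decompositions are rooted, and each node has at most two children. We write $\beta(x)$ for the bag at node $x$, and $V_x$ for the union of the bags in the subtree of $x$. Recall that taking minors does not increase treewidth, that every clique lies in a bag, and that graphs of treewidth at most $t$ are $t$-degenerate. A \emph{modulator} of $G$ is a set $S$ with $\tw(G-S)\le t$. The following algorithms are deterministic.

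\begin{fact}[\cite{Bod,Amir}]\label{fact:td}
In polynomial time one can find a tree decomposition of width at most $t$, or report that none exists. For any graph of treewidth at most $w$, where $w\ge2$, one can find a tree decomposition of width $O(w\log w)$ in polynomial time.
\end{fact}

\begin{fact}[\cite{GLLMW}]\label{fact:apx}
For some integer $c=c(t)\ge1$, a modulator of at most $c$ times the minimum size can be found in polynomial time.
\end{fact}

\begin{lemma}\label{lem:closure}
Given a graph $F$ with $\tw(F)\le t$ and a set $Y\subseteq V(F)$, one can find in polynomial time a set $Z\supseteq Y$ of size $O(|Y|)$ and a partition of $V(F)\setminus Z$ into $O(|Y|+1)$ parts, such that every part $A$ has $N_F(A)\subseteq Z$ and $|N_F(A)|\le 2t+2$.
\end{lemma}
\begin{proof}
In a decomposition of width at most $t$, mark one node for each $y\in Y$, with $y$ in its bag. Close the marked set under lowest common ancestors, which at most doubles it. Let $Z$ be the union of the marked bags. Removing the marked nodes leaves at most $4|Y|+1$ subtrees. Each is adjacent to at most one marked node above it. It is also adjacent to at most one below it, since two would have their lowest common ancestor in the subtree. For each subtree, let $A$ consist of the vertices of its bags that are not in $Z$. Then $N_F(A)$ lies in the at most two adjacent marked bags.
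\end{proof}

\paragraph{Random paths.}
We use the following standard consequence of the Leighton--Rao flow theorem~\cite{LR,FHL}.

\begin{fact}[\cite{GM}]\label{fact:flow}
Every graph of treewidth $w\ge2$ has a nonempty vertex set $W$ and, for each $(a,b)\in W^2$, a probability distribution on $a$--$b$ paths, with the following property. If $(a,b)\in W^2$ is uniformly random and $P$ is drawn from its distribution, then each vertex lies on $P$ with probability $O((\log w)/w)$.
\end{fact}

In the form stated in~\cite[Section~4]{HKPS}, there is a set $W$ with $|W|\ge w/3$ and a unit flow for each pair in $W^2$, with total load $O(w\log w)$ at each vertex. Dividing by $|W|^2$ gives Fact~\ref{fact:flow}.

\paragraph{Types.}
Let $\C_0$ be the class of graphs that have treewidth at most $t$ and satisfy $\phi$. Treewidth at most $t$ is characterized by finitely many excluded minors, so $\C_0$ is defined by an MSO sentence. Edge-set quantifiers can be eliminated from this sentence because the treewidth is bounded~\cite{CE}. Let $q$ be its quantifier rank. The \emph{type} of a graph with a tuple of named vertices is the set of MSO formulas of rank at most $q$ that the tuple satisfies.

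If graphs $F$ and $K$ both contain the vertex set $B$, then $F\oplus_BK$ is obtained from disjoint copies of $F$ and $K$ by identifying the two copies of each vertex of $B$ and merging parallel edges. For $B=\emptyset$ we write $F\sqcup K$.

\begin{fact}[\cite{Cou,Gro}]\label{fact:types}
For each fixed number of named vertices there are finitely many types, and the type of a graph of treewidth at most $t$ can be computed in polynomial time. The type of $F\oplus_BK$ is determined by the types of $F$ and $K$ with the vertices of $B$ named in the same order.
\end{fact}

Call a subclass of $\C_0$ \emph{admissible} if membership in it depends only on the type, with no named vertices. There are finitely many admissible classes, and $\C_0$ is one of them. A \emph{$\C$-solution} of $G$ is a set $S$ with $G-S\in\C$. For admissible $\C$, every $\C$-solution is a modulator.

\section{Sublinear-treewidth branching theorem}\label{sec:branch}

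The goal of this section is the following counterpart of~\cite[Theorem~3]{LPSXZ}.

\begin{theorem}\label{thm:branch}
Given $G\in\GH$ and integers $k\ge2$ and $1\le d\le k$, one can compute in time $k^{O(k/d)}n^{O(1)}$ a family $\mathcal X$ of $k^{O(k/d)}$ vertex sets such that
\begin{enumerate}[(i)]
\item $\tw(G-X)=O(\sqrt{kd}\,\log k)$ for every $X\in\mathcal X$, and
\item every modulator of $G$ of size at most $k$ contains a member of $\mathcal X$.
\end{enumerate}
\end{theorem}

A modulator $L$ is \emph{$\Delta$-sparse} if $G[L]$ is $\Delta$-degenerate and every component of $G-L$ has at most $\Delta$ neighbors.

\subsection{The algorithm}

The branching step works in every graph.

\begin{lemma}\label{lem:step}
Given a graph $G$ and integers $k,d\ge1$, one can find in polynomial time either
\begin{enumerate}[(a)]
\item a family $\mathcal D$ of $O(k)$ sets, each of $d$ vertices, such that every modulator of size at most $k$ contains a member of $\mathcal D$, or
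\item an $O(d)$-sparse modulator of size $O(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=(2t+1)d$. Call a list of vertex sets \emph{useful} if each set has at least $r$ vertices and, for every modulator $S$ with $|S|\le k$, some set on the list has at most $2t$ vertices outside $S$. A useful list of length $O(k)$ yields (a): take $2t+1$ disjoint $d$-element subsets of each set.

Compute a modulator $M$ by Fact~\ref{fact:apx} and put $m=ck$. If $|M|>m$, no modulator has size at most $k$, and we return $\mathcal D=\emptyset$. Otherwise let $F=G-M$. Call a connected subset of $V(F)$ \emph{heavy} if it has at least $r$ neighbors in $M$.

Take a decomposition of $F$ of width at most $t$, set $Y=\emptyset$, and visit the nodes bottom-up. At node $x$, if $F[V_x\setminus Y]$ has a heavy component, record one such component and add $\beta(x)$ to $Y$.

After the visit to $x$, no heavy set lies in $V_x\setminus Y$. This is clear if nothing was recorded. Otherwise it follows by induction, because a connected subset of $V_x\setminus\beta(x)$ lies in $V_y$ for a child $y$ of $x$. So at the end every heavy set meets $Y$. Also, the recorded sets are disjoint. Indeed, if a set is recorded at $x$, then any later one is connected, avoids $\beta(x)$, and does not lie in $V_x$, so it avoids $V_x$ altogether.

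\smallskip
\emph{Case 1: at least $m+k$ sets are recorded.} Keep $m+k$ of them. We claim that their neighborhoods in $M$ form a useful list. Let $S$ be a modulator with $|S|\le k$. Choose $m$ kept sets that avoid $S$ and contract each to a vertex. Together with $M\setminus S$, these vertices form a minor of $G-S$ on at most $2m$ vertices, which has at most $2tm$ edges. So one of the $m$ sets has at most $2t$ neighbors in $M\setminus S$.

\smallskip
\emph{Case 2: fewer sets are recorded.} Then $|Y|=O(k)$. Obtain $Z$ from Lemma~\ref{lem:closure} applied to $F$ and $Y$. The set $L=M\cup Z$ is a modulator of size $O(k)$. A component of $G-L$ avoids $Y$, so it has fewer than $r$ neighbors in $M$. It has at most $2t+2$ neighbors in $Z$. Hence if $G[L]$ is $r$-degenerate, $L$ satisfies (b).

Otherwise, repeatedly deleting vertices of degree at most $r$ from $G[L]$ leaves a nonempty graph $J$ of minimum degree greater than $r$. The sets $N_J(v)$, for $v\in V(J)$, form a useful list. Indeed, let $S$ be a modulator. If $V(J)\subseteq S$, any $v$ will do. If not, $J-S$ has a vertex $v$ of degree at most $t$.
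\end{proof}

\subsection{Structural results}

The next lemma, which follows~\cite{KL}, is the only place where the excluded induced minor is used.

\begin{lemma}\label{lem:touch}
Let $G\in\GH$ and $\emptyset\ne W\subseteq V(G)$. For each $(a,b)\in W^2$, let $\mu_{ab}$ be a distribution on connected sets that contain $a$ and $b$. Let $\mu$ be the average of these distributions. Then two independent samples from $\mu$ touch with probability at least $\delta=(3|E(H)|)^{-2}$.
\end{lemma}
\begin{proof}
Suppose not. Form $H''$ from $H$ by replacing each edge $uv$ with a new path $u\,u'\,v'\,v$. Choose a uniformly random $a_x\in W$ for each vertex $x$ of $H''$, independently. Then draw a set $Q_{xy}$ from $\mu_{a_xa_y}$ for each edge $xy$ of $H''$, again independently. For two edges with no common end, the two sets are independent samples from $\mu$. There are fewer than $1/\delta$ such pairs of edges, so in some outcome none of the corresponding pairs of sets touch. Fix this outcome.

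For $u\in V(H)$, let $B_u$ be the union of the sets $Q_e$ over the edges $e$ of $H''$ at $u$. The sets $B_u$ are connected, and no two of them touch. For $uv\in E(H)$, the middle set $Q_{u'v'}$ meets $B_u$ and $B_v$. It touches no other $B_x$ and no other middle set. Let $I_{uv}$ be the interior of a shortest path from $B_u$ to $B_v$ in $G[Q_{u'v'}]$. It is nonempty and disjoint from $B_u\cup B_v$.

Contract each $B_u$ and each $I_{uv}$ to a vertex and delete all other vertices. The result is $H$ with every edge subdivided once, and this graph contracts to $H$, a contradiction.
\end{proof}

The following estimate is the core of the proof.

\begin{lemma}\label{lem:structure}
Let $\Delta\ge1$ and $\ell\ge2$. If $G\in\GH$ has a $\Delta$-sparse modulator $L$ with $|L|\le\ell$, then $\tw(G)=O(\sqrt{\Delta\ell}\,\log\ell)$.
\end{lemma}
\begin{proof}
Let $T$ be the torso: the graph obtained from $G[L]$ by making $N_G(C)$ a clique for every component $C$ of $G-L$. Put $w=\tw(T)$. Then $\tw(G)\le w+t+1$. To see this, take a decomposition of each $G[C]$, add $N_G(C)$ to all its bags, and attach it to a bag of $T$ that contains the clique $N_G(C)$. So it suffices to bound $w$, and we may assume $w\ge2$.

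Let $P$ be the random path in $T$ given by Fact~\ref{fact:flow}. It contains each vertex with probability at most $p=O((\log w)/w)$. For each edge of $T$ that is not in $G$, fix a component of $G-L$ adjacent to both its ends. We say that $P$ \emph{uses} the components fixed for its edges. Let $\widehat P$ be the union of $V(P)$ and the components that $P$ uses. This set is connected in $G$ and contains both ends of $P$.

Orient $G[L]$ with out-degrees at most $\Delta$. Let $R(P)\subseteq L$ consist of the vertices of $P$, their out-neighbors, and the neighbors of the components that $P$ uses. Then
\[
\mathbb E\,|R(P)|\le(2\Delta+1)\,\mathbb E\,|V(P)|\le(2\Delta+1)\,\ell p.
\]

Let $P'$ be an independent copy of $P$. We claim that \emph{if $\widehat P$ and $\widehat{P'}$ touch in $G$, then $P'$ meets $R(P)$ or $P$ meets $R(P')$.} Let $u\in\widehat P$ and $v\in\widehat{P'}$ be equal or adjacent. If both lie in $L$, then $u\in V(P)$, $v\in V(P')$, and one is equal to or an out-neighbor of the other. Otherwise, by symmetry, $u$ lies in a component $C$ used by $P$, and $v\in N_G(C)\cup C$. If $v\in N_G(C)$, then $v\in V(P')\cap R(P)$. If $v\in C$, then $P'$ also uses $C$, so it contains a vertex of $N_G(C)\subseteq R(P)$. This proves the claim.

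For any fixed $P$, the path $P'$ meets $R(P)$ with probability at most $p\,|R(P)|$. Lemma~\ref{lem:touch}, applied to the distribution of $\widehat P$, now gives
\[
\delta\le\Pr\bigl[\widehat P\text{ touches }\widehat{P'}\bigr]\le 2p\;\mathbb E\,|R(P)|\le 2(2\Delta+1)\,\ell p^2.
\]
Hence $w=O(\sqrt{\Delta\ell}\,\log w)$, and $w<\ell$ completes the proof.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Start with $X=\emptyset$ and apply Lemma~\ref{lem:step} to $G-X$, $k$, and $d$. In outcome (b), output $X$; it satisfies (i) by Lemma~\ref{lem:structure}. In outcome (a), recurse on $X\cup D$ for every $D\in\mathcal D$, provided that $|X|+d\le k$. The recursion has degree $O(k)$ and depth at most $k/d$, which gives the bounds on time and on $|\mathcal X|$.

For (ii), let $S$ be a modulator with $|S|\le k$, and consider a deepest call with $X\subseteq S$. The set $S\setminus X$ is a modulator of $G-X$. In outcome (a) it would contain some $D\in\mathcal D$, giving a deeper call with $X\cup D\subseteq S$. So this call outputs $X$.
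\end{proof}

\section{Dynamic programming}\label{sec:dp}

Fix an admissible class $\C$. For graphs $F$ and $F'$ that contain a vertex set $B$, write $F\equiv_BF'$ if
\[
F\oplus_BK\in\C\iff F'\oplus_BK\in\C\qquad\text{for every graph $K$ that contains $B$.}
\]

\begin{lemma}\label{lem:compress}
Given $F$ with $\tw(F)\le t$ and $B\subseteq V(F)$, one can compute in polynomial time a graph $F^*\equiv_BF$ with $O(|B|+1)$ vertices and edges.
\end{lemma}
\begin{proof}
Fix in advance one graph of each type with at most $2t+2$ named vertices. Apply Lemma~\ref{lem:closure} with $Y=B$. For each part $A$ in turn, compute the type of $F[A\cup N_F(A)]$ with $N_F(A)$ named. Delete $A$ and glue in the fixed graph of this type along $N_F(A)$.

Since $A$ avoids $B$, its neighborhood in any graph $F\oplus_BK$ is still $N_F(A)$. By Fact~\ref{fact:types}, no replacement changes the type of that graph, so the result $F^*$ satisfies $F^*\equiv_BF$. It consists of $F[Z]$, which has $O(|B|)$ vertices and edges, and $O(|B|+1)$ pieces of constant size.
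\end{proof}

\begin{lemma}\label{lem:dp}
If $\tw(G)\le w$, where $w\ge2$, then in time $2^{O(w\log^2w)}n^{O(1)}$ one can find a smallest $\C$-solution of $G$ or report that none exists.
\end{lemma}
\begin{proof}
We look for a largest set $U$ with $G[U]\in\C$. Compute a decomposition of $G$ with bags of size at most $b=O(w\log w)$. Let $x$ be a node and let $U\subseteq V_x$ satisfy $\tw(G[U])\le t$. The \emph{code} of $U$ at $x$ is the set $B=U\cap\beta(x)$ together with the graph $G[U]^*\equiv_BG[U]$ from Lemma~\ref{lem:compress}, whose vertices outside $B$ are renamed $1,2,\dots$. At most $2^{O(b\log b)}$ codes are possible at each node.

We compute families $\mathcal U_x$ of subsets of $V_x$, bottom-up. A \emph{candidate} at $x$ is a union of a subset of $\beta(x)$ and one member of $\mathcal U_y$ for each child $y$. Discard the candidates that induce treewidth greater than $t$. For each code, keep in $\mathcal U_x$ one largest remaining candidate with that code. At the root, return the complement of a largest kept set $U$ with $G[U]\in\C$, if there is one. The total time is $2^{O(b\log b)}n^{O(1)}$.

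For correctness, take a largest $U$ with $G[U]\in\C$. We visit the nodes bottom-up and modify $U$ so that $U\cap V_x\in\mathcal U_x$ after the visit to $x$. When we reach $x$, the set $U\cap V_x$ is a candidate, and it induces treewidth at most $t$. Replace it by the kept candidate $U'$ with the same code.

This does not decrease $|U|$. It changes $U$ only inside $V_x\setminus\beta(x)$, which has no neighbors outside $V_x$. Since $G[U']\equiv_BG[U\cap V_x]$ for $B=U\cap\beta(x)$, we still have $G[U]\in\C$. The change does not affect $U\cap V_{x'}$ for nodes $x'$ incomparable with $x$, so the process can continue. After the visit to the root, $U$ is an optimal set that is kept there.
\end{proof}

\section{Subexponential FPT algorithms}\label{sec:fpt}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
For an admissible class $\C$ and an integer $k\ge2$, \emph{round $k$} is the following procedure. Apply Theorem~\ref{thm:branch} with $d=\lceil k^{1/3}\rceil$. For each $X\in\mathcal X$, find a smallest $\C$-solution $S_X$ of $G-X$ by Lemma~\ref{lem:dp}. Return the smallest of the sets $X\cup S_X$, if there is any.

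There are $2^{O(k^{2/3}\log k)}$ sets $X$, and $\tw(G-X)=O(k^{2/3}\log k)$ for each. So the round takes time $2^{O(k^{2/3}\log^3k)}n^{O(1)}$. Any set it returns is a $\C$-solution of $G$. If an optimal $\C$-solution $S$ has size at most $k$, then $X\subseteq S$ for some $X\in\mathcal X$. For this $X$ we have $|S_X|\le|S\setminus X|$, so the returned set is optimal.

Run rounds $k=2,3,\dots$ with $\C=\C_0$, and stop at the first round $k$ that returns a set of size at most $k$. If this has not happened when $k$ reaches $n$, there is no solution.
\end{proof}

\section{Quasipolynomial-time approximation schemes}\label{sec:qptas}

Now let $\phi$ be hereditary, so that $\C_0$ is hereditary. Let $\mathfrak F$ be the finite family of hereditary admissible classes. A \emph{split} of $\C\in\mathfrak F$ is a pair $(\C_1,\C_2)\in\mathfrak F^2$ such that $F_1\sqcup F_2\in\C$ whenever $F_1\in\C_1$ and $F_2\in\C_2$.

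\begin{lemma}\label{lem:split}
If $F_1\sqcup F_2\in\C\in\mathfrak F$, then $\C$ has a split $(\C_1,\C_2)$ with $F_1\in\C_1$ and $F_2\in\C_2$.
\end{lemma}
\begin{proof}
Take $\C_1=\{F:F\sqcup F_2\in\C\}$ and $\C_2=\{F:F'\sqcup F\in\C\text{ for all }F'\in\C_1\}$. They contain $F_1$ and $F_2$, respectively. Both are hereditary subclasses of $\C$, and both are admissible by Fact~\ref{fact:types}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
Assume $n\ge2$ and $\varepsilon\le1$. For a sufficiently large constant $c_0$, put
\[
h=\lceil\log_{3/2}n\rceil,\qquad \eta=\varepsilon/h,\qquad \lambda=\lceil c_0\,\varepsilon^{-2}\log^6n\rceil.
\]
We define a procedure $\textsc{Solve}(G',k,\C)$ for induced subgraphs $G'$ of $G$, integers $0\le k\le n$, and classes $\C\in\mathfrak F$. It returns a $\C$-solution of $G'$ or fails.

If $k\le\lambda$, it runs round $\lambda$ of Section~\ref{sec:fpt}. Otherwise it applies Theorem~\ref{thm:branch} to $G'$ and $k$ with $d=\lfloor k/\lambda\rfloor$. For each $X\in\mathcal X$, Fact~\ref{fact:td} gives a decomposition of $G'-X$ with bags of size $O(k\log^2n/\sqrt\lambda)$. This is at most $\eta k$ by the choice of $c_0$. A node $x$ has at most three neighbors in the tree, so it divides $G'-X-\beta(x)$ into three pairwise nonadjacent \emph{sides}, some possibly empty.

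The procedure tries every $X$, every node $x$, and every side $G_1$, and lets $G_2$ be the union of the other two sides. For all integers $0\le k_1,k_2\le 2k/3$ and all splits $(\C_1,\C_2)$ of $\C$, it forms the set
\[
X\cup\beta(x)\cup\textsc{Solve}(G_1,k_1,\C_1)\cup\textsc{Solve}(G_2,k_2,\C_2),
\]
provided that both calls succeed. Every such set is a $\C$-solution of $G'$, and a smallest one is returned.

We prove by induction on $j\ge0$ that \emph{if $k\le(3/2)^j$ and $G'$ has a $\C$-solution $S$ with $|S|\le k$, then the procedure returns a set of size at most $(1+\eta j)k$.} If $k\le\lambda$, which covers $j=0$, it returns an optimal solution.

Otherwise choose $X\in\mathcal X$ with $X\subseteq S$. By the usual balanced-bag argument, there is a node $x$ each of whose sides contains at most $k/2$ vertices of $S$. Let $G_1$ be a side with the most vertices of $S$. Then $k_i=|S\cap V(G_i)|\le 2k/3$ for $i=1,2$. The graph $(G_1-S)\sqcup(G_2-S)$ is an induced subgraph of $G'-S$, so it lies in $\C$. Lemma~\ref{lem:split} gives a split with $G_i-S\in\C_i$. By induction, the set formed for these choices has size at most
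\[
|X|+\eta k+\bigl(1+\eta(j-1)\bigr)(k_1+k_2)\le(1+\eta j)k,
\]
because $|X|+k_1+k_2\le k$. This completes the induction.

Run $\textsc{Solve}(G,k,\C_0)$ for all $k\le n$ and output the smallest result. Taking $k$ to be the optimum and $j=h$ shows that the output is a $(1+\varepsilon)$-approximation. Each call does $2^{O(\lambda\log n)}$ work and makes at most that many recursive calls, and the recursion has depth at most $h$. The total time is $2^{O(\varepsilon^{-2}\log^8n)}$.
\end{proof}

\end{document}
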